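\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}

\def\vol{\mathop{\rm vol}\nolimits}
\def\Ber{\mathop{\rm Ber}\nolimits}
\def\str{\mathop{\rm str}\nolimits}
\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\su{\mathfrak{su}}
\def\gl{\mathfrak{gl}}
\def\n{\mathfrak{n}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\Y{{\cal Y}}
\def\Z{{\cal Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\K{{\cal K}}
\def\L{{\cal L}}
\def\R{{\cal R}}
\def\p{\partial}
\def\ddb{i\partial\bar\partial}
\def\eps{\epsilon}
\def\bN{{\bf N}}

\begin{document}

\title{A stable Calabi--Yau theorem for K\"ahlerian supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a compact K\"ahlerian supermanifold $\M$ has vanishing first Chern class if and only if its product with some compact supermanifold of dimension $1|k$ carries a Ricci-flat K\"ahler metric, that is, a metric with holonomy algebra contained in the special unitary superalgebra. The supermanifold $\M$ need be neither split nor projective. On $\M$ the metric can be chosen arbitrarily close to any given K\"ahler metric. Without the second factor the statement is shown to be false in every odd dimension.
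\end{abstract}

\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Yau}, a compact K\"ahler manifold with vanishing first Chern class carries a Ricci-flat K\"ahler metric. This is the main source of compact manifolds with the holonomy algebra $\su(n)$.

Supermanifolds with trivial Berezinian sheaf arise in mirror symmetry \cite{Sethi} and in twistor string theory \cite{Witten}. Galaev \cite{Gal} extended Berger's list of holonomy algebras to Riemannian supermanifolds, under an assumption on the structure of the algebra. He posed the problem of constructing supermanifolds with the algebras from his list. For the special unitary superalgebras he pointed to the question whether Yau's theorem extends to supermanifolds.

Ro\v cek and Wadhwa \cite{RW} showed that it does not in complex odd dimension one, where the underlying metric has to be scalar-flat. They found further constraints in dimension $1|2$ \cite{RW2}. Zhou \cite{Zhou} conjectured that the theorem holds in higher odd dimensions. The published existence results known to us start from a canonical metric: the Fubini--Study metric \cite{Sethi}, a K\"ahler--Einstein metric \cite{GM}, or a metric of constant scalar curvature \cite{ARS}. See also the discussion in \cite{Groeger}.

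We show that Zhou's conjecture fails in every odd dimension, and that Yau's existence theorem is nevertheless {\it stably} true. Let $\M$ be any compact K\"ahlerian supermanifold with vanishing first Chern class. Then there is a supermanifold $\Y$ of dimension $1|k$ over an elliptic curve such that $\M\times\Y$ carries a Ricci-flat K\"ahler metric. No stability or curvature condition is imposed on $\M$.

The idea is to use the odd coordinates of $\Y$ to create auxiliary fields on $\M$. When $\Y$ is small, the Ricci-flat equation is close to a system for the metric, a function $\chi$, and a map $f$ to a pseudo-Euclidean space. This system contains two potentials that may be prescribed freely. If $f$ is an embedding, the potentials can be fitted to any given metric. We prove that the only possible obstructions to deforming the resulting solution come from holomorphic vector fields, and that these obstructions vanish.

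Several ingredients are super versions of known constructions. These are the Calabi ansatz \cite{Calabi}, semi-flat metrics \cite{GSVY}, the Legendre transform of toric geometry \cite{Gui}, Monge--Amp\`ere equations weighted by a moment map \cite{BWN}, and adiabatic limits \cite{Fine,DS}. Holomorphic vector fields are treated in the spirit of \cite{LS}. Fitting a potential to an embedding is reminiscent of \cite{Tao}.

Section \ref{secK} contains preliminaries, and Section \ref{secMain} the statements. In Section \ref{secW} we reduce the problem to a weighted Monge--Amp\`ere equation, and in Section \ref{secF} we choose a model for its odd fibre. The limit system is solved in Section \ref{secL}, and its obstruction space is found in Section \ref{secO}. The last two sections complete the proofs.

\section{K\"ahlerian supermanifolds}\label{secK}

Let $\M$ be a complex supermanifold of complex dimension $n|m$ with the underlying manifold $M$, see \cite{DM}. Functions are smooth unless stated otherwise, and $\n$ is the ideal generated by the odd functions. Complex conjugation reverses the order of factors.

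{\it A K\"ahler metric} is a form $\omega$ that is locally equal to $\ddb K$ for a real even function $K$. We require that the Hessian $g_{A\bar B}=\overrightarrow\p_{\!A}K\overleftarrow\p_{\!\bar B}$ be invertible and that the induced metric on $M$ be positive definite. As in \cite{Gal}, the Hermitian form in the odd directions may have any signature.

The volume density is $\vol\omega=\vol K=\Ber(g_{A\bar B})|dz|^2$, and the Ricci form is $-\ddb\log|\Ber(g_{A\bar B})|$. We call a density {\it flat} if it is locally $\pm\Omega\bar\Omega$, where $\Omega$ is a holomorphic generator of the Berezinian sheaf. Thus $\omega$ is Ricci-flat if and only if $\vol\omega$ is flat. By \cite[Proposition 11.1]{Hol}, this holds if and only if the holonomy algebra is contained in the special unitary superalgebra.

We say that {\it the first Chern class of $\M$ vanishes} if $\M$ has a flat density. Equivalently, the Ricci form is $\ddb$ of a function. This is so whenever the Berezinian sheaf is trivial.

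Hessians will be computed at points with coordinates in an auxiliary Grassmann algebra, and evaluated on even tangent vectors. No sign rules are then needed. For matrices $U,V$ with odd entries we use
\begin{equation}\label{det}
\det(1+UV)=\det(1+VU)^{-1}.
\end{equation}

Fix a K\"ahler metric $\omega_0$ and a flat density $dV$ on a compact supermanifold. For an even function $\psi$ put
$$F(\psi)=\vol(\omega_0+\ddb\psi)/dV.$$
Then $F'(\psi)=F(\psi)\Delta_\psi$, where $\Delta_\psi$ is the Laplacian. Hence
\begin{equation}\label{sym}
\int a\,F'(\psi)b\;dV\qquad\text{and}\qquad\int a\,F''(\psi)[b,c]\;dV
\end{equation}
are symmetric in $a,b$ and in $a,b,c$, respectively.

{\it A symmetry} is a pair $(u,h)$, where $u$ is the real part of an even holomorphic vector field, $\L_udV=0$, and $h$ is a real even function with $\L_u\omega_0=\ddb h$. For a symmetry,
\begin{equation}\label{nat}
uF(\psi)=F'(\psi)(h+u\psi),
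\end{equation}
\begin{equation}\label{fut}
\int(h+u\psi)F(\psi)\,dV\quad\text{does not depend on }\psi.
\end{equation}
Indeed, by \eqref{sym} and \eqref{nat} the derivative of this integral in the direction $\dot\psi$ is $\int u(\dot\psi F(\psi))dV=0$. These formulas also hold for functions with values in a finite-dimensional commutative algebra.

\section{The Main Results}\label{secMain}

\begin{theorem}\label{Th1}
Let $(\M,\omega)$ be a compact connected K\"ahlerian supermanifold. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the first Chern class of $\M$ vanishes;
\item[(ii)] there is a complex supermanifold $\Y$ of dimension $1|k$, with trivial Berezinian sheaf and with an elliptic curve as the underlying manifold, such that $\M\times\Y$ admits a Ricci-flat K\"ahler metric.
\end{itemize}
If they hold, then for any $r$ and any $\delta>0$ one can choose $\Y$ and the metric so that its restriction to $\M\times\{0\}$ is $\omega+\ddb\varphi$ with $\|\varphi\|_{C^r}<\delta$.
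\end{theorem}

The metric that we construct induces on the underlying manifold the product of a metric on $M$ with a flat one. For any compact K\"ahler manifold $M$, the supermanifold $\Pi K_M^{-1}$ is K\"ahlerian and has trivial Berezinian sheaf. This gives the following.

\begin{corol}
Let $(M,g)$ be any compact connected K\"ahler manifold. There are metrics $g'$ in the K\"ahler class of $g$, arbitrarily close to $g$, such that the product of $(M,g')$ with a flat elliptic curve underlies a Ricci-flat K\"ahlerian supermanifold.
\end{corol}

The factor $\Y$ cannot be omitted, however large the odd dimension is.

\begin{theorem}\label{Th2}
Let $n,m\geq1$, and suppose that $m\leq n$ or that $m$ is even. Then there is a compact K\"ahlerian supermanifold of dimension $n|m$ with trivial Berezinian sheaf that admits no Ricci-flat K\"ahler metric.
\end{theorem}

Our proof gives no bound on $k$ in terms of the dimension of $\M$, and the Hermitian form in the odd directions of $\Y$ is indefinite. The even coordinate of $\Y$ is used only in the last step of Proposition \ref{PropW}. We do not know whether it can be avoided.

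The implication (ii)$\Rightarrow$(i) of Theorem \ref{Th1} follows by restricting the volume density to $\M\times\{0\}$. The next five sections prove the rest of that theorem.

\section{Elimination of weights}\label{secW}

Call a real function on $\Co^{0|l}$ {\it balanced} if its constant term is $1$ and each of its monomials has equally many holomorphic and antiholomorphic factors.

\begin{prop}\label{PropW}
Let $\N$ be a complex supermanifold with a flat density $dV$. Divide the coordinates of $\Co^{0|l}$ into two groups $\vartheta,\eta$. Let $K$ be the local potential of a K\"ahler metric on $\N\times\Co^{0|l}$, defined up to pluriharmonic functions on $\N$ and invariant under $\eta\mapsto e^{i\alpha}\eta$. Put $\mu=\sum\eta_a\p K/\p\eta_a$. Suppose that
$$v(\mu)\vol K={\rm const}\cdot w\,dV|d\vartheta\,d\eta|^2,$$
where $v$ is a real polynomial with $v(0)=1$ and $w$ is a balanced function on $\Co^{0|l}$. Then there are $\Y$ as in Theorem \ref{Th1} and a Ricci-flat K\"ahler metric on $\N\times\Y$ that coincides with the given one on $\N\times\{0\}$.
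\end{prop}

{\bf Proof.} First we remove $v$. Since $\mu$ is nilpotent, $1/v(\mu)$ is a real polynomial in $\mu$. Up to a constant factor it equals $\det(C+\mu B)$ for some real symmetric matrices $B,C$ with $C$ invertible. For a linear factor this is clear, and for a quadratic one we use
$$(\mu-a)^2+b^2=-\det\begin{pmatrix}\mu-a&b\\b&a-\mu\end{pmatrix}.$$
Add odd coordinates $\varsigma$, and put
$$\ell=\varsigma^TB\bar\varsigma,\qquad K'=K(\,\cdot\,,\vartheta,e^{\ell/2}\eta)+\varsigma^TC\bar\varsigma.$$
At a given point write $\ell=a+\bar a+\ell'$, where $a$ is holomorphic and $\ell'$ vanishes to the second order. Take $e^a\eta$ as new coordinates. By the invariance of $K$, the Hessian of $K'$ at this point is the direct sum of the Hessian of $K$ and of $C+\mu B$. Therefore
$$\vol K'={\rm const}\cdot e^{-l'\ell}\,w(\vartheta,e^{\ell/2}\eta)\,dV|d\vartheta\,d\eta\,d\varsigma|^2,$$
where $l'$ is the number of the coordinates $\eta$. The new weight is balanced, so we may assume that $v=1$.

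Now we remove $w$. Let $Z$ be a column of nilpotent holomorphic functions on $\Co^{0|l}$, all of the same parity, and let $\varepsilon$ be a diagonal matrix of signs. Add a coordinate $z$ of the parity opposite to that of $Z$, and a column $q$ of odd coordinates. Put
$$H=\begin{pmatrix}1&Z^\dagger\\Z&-\varepsilon\end{pmatrix},\qquad y=\begin{pmatrix}\bar z\\q\end{pmatrix},\qquad H^{-1}y=\begin{pmatrix}u_0\\u_1\end{pmatrix},\qquad\Phi=y^\dagger H^{-1}y.$$
The entries of $H$ and $y$ are pluriharmonic. Differentiating along an even vector $\delta$ of type $(1,0)$ and along its conjugate, we get
$$\delta\bar\delta\Phi=\alpha\,(1+Z^\dagger\varepsilon Z)^{-1}\bar\alpha-\beta^\dagger(\varepsilon+ZZ^\dagger)^{-1}\beta,$$
where $\alpha=\delta z-u_1^\dagger\delta Z$ and $\beta=\delta q-(\delta Z)u_0$. Replacing $\delta z,\delta q$ by $\alpha,\beta$ is a unipotent change of coframe, after which the Hessian of $K+\Phi$ is block diagonal. So, by \eqref{det}, adding $\Phi$ to $K$ multiplies the volume density by
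$$\pm(1+Z^\dagger\varepsilon Z)^{2}\ \text{ if $Z$ is even},\qquad\pm(1+Z^\dagger\varepsilon Z)^{-2}\ \text{ if $Z$ is odd}.$$

Write $\sqrt w=w_0+w_1$, where $w_0$ collects the monomials with an even number of holomorphic factors. By diagonalizing Hermitian forms we can write $1/w_0$ as $1+Z^\dagger\varepsilon Z$ with $Z$ even, and $1+w_1/w_0$ in the same form with $Z$ odd. Apply the construction to both. The volume density is multiplied by $\pm1/w$, so it becomes flat.

Exactly one of the added coordinates is even, namely $z$ from the second application. The maps
$$(z,q)\mapsto(z+c,\;q+\bar cZ),\qquad c\in\mathbb Z+i\mathbb Z,$$
are holomorphic, have Berezinian $1$, and change $\Phi$ by the pluriharmonic function $c\bar z+\bar cz+|c|^2$. The quotient by them is $\N\times\Y$. $\Box$

\section{The model on the fibre}\label{secF}

Fix integers $e\geq1$ and $N\geq2$, and put $d=2e+1$. Let $j\mapsto j'$ be an involution of $\{1,...,d\}$ with exactly one fixed point. On $\Co^{0|Nd}$ with the coordinates $\eta_{ja}$ put
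$$t_j=\sum_{a=1}^N\eta_{ja}\bar\eta_{j'a}.$$
Then $\bar t_j=t_{j'}$ and $t_j^{N+1}=0$. Let $\A$ be the algebra of real elements of $\Co[\mu_1,...,\mu_d]/(\mu_j^{N+1})$, where $\bar\mu_j=\mu_{j'}$. Derivatives are computed with polynomial representatives; the objects defined below do not depend on this choice.

For $b\in\Co^d$ with $\bar b_j=b_{j'}$ put $\Sigma=\sum b_j$. Let $V$ be the real space of such vectors with $\Sigma=0$. The form $(f,f)=\sum f_j^2$ on $V$ has signature $(e,e)$.

Put $L=1-\sum\mu_j$. For $\xi\in\A$ let $\Psi=\xi+L-1-L\log L$, denote its partial derivatives by $\Psi_j,\Psi_{jk}$, and define
$$t_j=\mu_je^{-\Psi_j},\qquad K_\xi=\Psi+\sum\mu_j(1-\Psi_j).$$
The first equations are an invertible change of variables, and we regard $K_\xi$ as a function of $t$. This is a Legendre transform. Writing a dot for a variation, we have
\begin{equation}\label{leg}
t_j\frac{\p K_\xi}{\p t_j}=\mu_j,\qquad\dot K_\xi(t)=\dot\xi(\mu),\qquad K_{\xi+b\cdot\mu}(t)=K_\xi(e^bt),
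\end{equation}
and $K_0=\log(1+\sum t_j)$. By \eqref{det}, the Hessian of $K_\xi$ with respect to $\eta$ has the determinant $\pm D(\xi)$, where
$$D(\xi)=\prod_j\Big(\frac{\mu_j}{t_j}\Big)^N\det\frac{\p\log t_j}{\p\log\mu_k}=e^{N\sum\Psi_j}\det(\delta_{jk}-\mu_k\Psi_{jk}).$$
In particular, $D(0)=L^{Nd-1}$. For a real polynomial $w(t)$ put
$$G_w(\xi)=w(t)D(\xi)/D(0)\in\A.$$

\begin{lem}\label{LemRed}
Let $(\Z,\omega_0)$ be a K\"ahlerian supermanifold with a local potential $K_\Z$, and let $F$ be as in Section \ref{secK}. Let $\phi$ be a real even function and $\xi$ an even $\A$-valued function on $\Z$. Then $K=K_\Z+\phi+\eps K_\xi$ satisfies
$$\vol K=\pm\eps^{-Nd}F(\phi+\eps\xi)D(\xi)^{-1}dV|d\eta|^2.$$
\end{lem}

{\bf Proof.} Fix a point. Let $\ell_j$ be affine holomorphic functions on $\Z$ vanishing at this point. The substitution $\eta_{ja}\mapsto e^{\ell_j}\eta_{ja}$ adds the pluriharmonic function $\sum(\ell_j+\bar\ell_{j'})\mu_j$ to $\xi$, and it changes neither side at the point. So we may assume that the derivatives of all $\Psi_j$ along $\Z$ vanish there. Then the same holds, at fixed $t$, for $\mu_j$ and for $\p K_\xi/\p t_j=e^{\Psi_j}$. Hence the Hessian of $K$ is block diagonal. By \eqref{leg}, its first block is the Hessian of $K_\Z+\phi+\eps\xi$ at fixed $\mu$. $\Box$

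\medskip

Let $\bN=(N,...,N)$. Denote by $[a]$ the coefficient of $t^\bN$ in $a(t)$, normalized by $[K_0]=1/N$. Define
$$\nu(a)=\Big[a\Big(\frac{t}{1+\sum t_j}\Big)\Big]\quad(a\in\A),\qquad W_w(\xi)=[wK_\xi].$$
Let $\A_0\subset\A$ consist of the elements of degree at most one. Let $\A_1$ be its orthogonal complement for the form $\nu(aa')$. Put $\mu_*=\frac1d\sum\mu_j$.

\begin{lem}\label{LemFib}
(a) It holds $\nu(G_w(\xi))=[w]$ and $dW_w(\xi)\dot\xi=\nu(\dot\xi\,G_w(\xi))$.

(b) For $f\in V$ it holds
$$\nu(1)=\nu(f\cdot\mu)=\nu(\mu_*\,f\cdot\mu)=0,\qquad\nu(\mu_*)=1,\qquad\nu((f\cdot\mu)^2)=(f,f).$$
In particular, $\A=\A_0\oplus\A_1$.

(c) The operator $A=dG_1(0)$ is symmetric and preserves $\A_1$. Its eigenvalues on $\A_1$ are real and not less than $2$.

(d) For $w=t^{\bN-\alpha}$, adding $b\cdot\mu$ to $\xi$ multiplies $W_w(\xi)$ and $G_w(\xi)$ by $e^{\alpha\cdot b}$.
\end{lem}

{\bf Proof.} By the formula for the change of variables in a formal residue \cite{Good}, the coefficient of $t^\bN$ in any $a$ equals the coefficient of $\mu^\bN$ in $aD(\xi)$. Applying this both for $\xi$ and for $0$, we get $\nu(aG_w(\xi))=[aw]$. Here $a$ is expressed through $t$ by the substitution defined by $\xi$. Together with \eqref{leg} this proves (a).

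For $\xi=0$ we have $\mu_j=t_j\p_{t_j}K_0$ and $\mu_j\mu_k=\delta_{jk}\mu_j-t_j\p_{t_j}(t_k\p_{t_k}K_0)$. Hence $\nu(\mu_j)=1$ and $\nu(\mu_j\mu_k)=\delta_{jk}-N$, which gives (b).

The operator $A$ is the Hessian of $W_1$, so it is symmetric. Differentiating $\log D$, we find
$$A=N\sum_j\p_j-\sum_j\mu_j\p_j^2+\sum_{j,k}\mu_j\mu_k\p_j\p_k.$$
It preserves $\A_0$, and hence $\A_1$. On $\A/\A_0$ it is triangular, with the eigenvalue $p(p-1)$ in degree $p\geq2$. This proves (c). Part (d) follows from \eqref{leg} and the formula for $D$. $\Box$

\medskip

We denote by $\pi$ the projection of $\A$ onto $\A_1$.

\section{The limit system}\label{secL}

From now on $(\M,\omega)$ is compact and connected, and $dV$ is a flat density on it. We make two harmless changes.

First, we multiply $\M$ by some $\Co^{0|m'}$, which will become a factor of $\Y$. So we assume that $m\geq11$ and $m\neq n+1$.

Second, fix $o\in M$ and holomorphic coordinates $z$ centred at $o$. Add to $\omega$ a small multiple of $\ddb$ of a function equal to $g_o(z,\bar z)^2$ near $o$. The curvature operator at $o$ is an endomorphism of $\gl(T^{1,0}_o\M)$. It changes by a multiple of the operator $X\mapsto X+(\str X)1$, which is invertible since $m\neq n+1$. So we may assume that the curvature operator at $o$ is invertible. Then
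\begin{equation}\label{gen}
\text{$J$ is a linear combination of curvature endomorphisms at $o$.}
\end{equation}

Put
$$\Z=\M\times\Co^{0|5},\qquad s=\sum_{a=1}^5\vartheta_a\bar\vartheta_a,\qquad\tau=s^5.$$
We write $dV$ also for $dV|d\vartheta|^2$. Let $\B_0$ be the algebra of real even functions on $\M$. The real even ${\rm U}(5)$-invariant functions on $\Z$ form the algebra $\B=\B_0[s]/(s^6)$, and we write its elements as $a=\sum a_js^j$. The pairing $\int aa'\,dV$ is non-degenerate on $\B_0$ and on $\B$.

Let $\psi\in\B$ with $\psi_1$ invertible. At $\vartheta=0$ the metric $\omega+\ddb\psi$ is the direct sum of $\omega+\ddb\psi_0$ and $\psi_1\cdot1_5$. So for $a\in\B_0$ and $1\leq j\leq5$ its Laplacian satisfies
\begin{equation}\label{low}
\Delta a\equiv\Delta_\M a\pmod s,\qquad\Delta(s^ja)\equiv\pm j(6-j)\psi_1^{-1}s^{j-1}a\pmod{s^j}.
\end{equation}
Take $\psi_0=0$ and $\psi_1=(\vol\omega/dV)^{1/5}$. By \eqref{low}, we can choose $\psi_2,...,\psi_5$ successively so that $\omega_0=\omega+\ddb\psi$ satisfies
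$$\vol\omega_0=(1+\tau\rho)\,dV,\qquad\rho\in\B_0.$$
From now on $F$ refers to $(\Z,\omega_0)$. A derivative lowers the degree in $\vartheta,\bar\vartheta$ by at most one, so
\begin{equation}\label{nil}
F'(\phi)(\tau\B)\subset s^4\B,\qquad F''(\phi)[s^4\B,s^4\B]=0.
\end{equation}

Fix a smooth splitting of $\M$ \cite{Bat}. It identifies $\B$ with the sections of a vector bundle over $M$, and so defines Sobolev norms $\|\cdot\|_r$. We take $r>n$ as large as needed. In coordinates adapted to the splitting, $F$ is a nonlinear operator of the second order, smooth from a neighbourhood of $0$ in $H^{r+2}$ to $H^r$. The symbol of $F'$ is that of the Laplacian of $M$ times an invertible element of $\B$. So $F'$ is elliptic.

There are finitely many $a_i\in\B_0$ such that each element of $\B_0$ is a smooth function of them. It suffices to take the components of an embedding of $M$ into a Euclidean space, and generators of the module of functions of degree two. Let $x^0=(x^0_1,...,x^0_e)$ be the list of all $a_i$ and all $a_ia_j$, multiplied by a small constant. This fixes the number $e$ of Section \ref{secF}. Choose linear coordinates $f=(x,\lambda)$ on $V$ with $(f,f)=2\lambda\cdot x$.

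Let $P$ be a smooth function on $V$, and let $Q$ be a polynomial in $s$ whose coefficients are smooth functions on $V$. For $y=(\phi,\chi,f)\in\B\times\B\times(\B\otimes V)$ define $\E(y;P,Q)$ by
\begin{align*}
\E^\phi&=F'(\phi)\chi+\tfrac12\textstyle\sum_jF''(\phi)[f_j,f_j],\\
\E^\chi&=F(\phi)-1-\tau P(f),\\
\E^f&=F'(\phi)f-\tau\chi\nabla P(f)-\nabla Q(f,s).
\end{align*}
We call $\E=0$ {\it the limit system}. By \eqref{sym}, $\E$ is the gradient of
$$\int\Big(\chi\big(F(\phi)-1-\tau P(f)\big)+\tfrac12(f,F'(\phi)f)-Q(f,s)\Big)dV$$
for the pairing $\langle\dot y,\E\rangle=\int\big(\dot\phi\,\E^\phi+\dot\chi\,\E^\chi+(\dot f,\E^f)\big)dV$.

By the choice of $x^0$, there are functions $P^0(x)$ and $S(x,s)$ with
$$P^0(x^0)=\rho,\qquad S(x^0,s)=F'(0)x^0.$$
Put $Q^0=\lambda\cdot S(x,s)$, $f^0=(x^0,0)$ and $y^0=(0,0,f^0)$. Then
$$\E(y^0;P^0,Q^0)=0.$$

Let $\D$ be the derivative of $\E$ with respect to $y$ at this solution. It is symmetric. It is also elliptic, since in the order $\dot\phi,\dot x,\dot\lambda,\dot\chi$ its symbol is triangular with the symbol of $F'(0)$ on the diagonal. Write $F'=F'(0)$ and $F''=F''(0)$. The elements of $\ker\D$ satisfy
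\begin{align}
F'\dot\phi&=\tau\,dP^0(x^0)\dot x,\label{K1}\\
F'\dot x+F''[\dot\phi,x^0]&=d_xS(x^0,s)\dot x,\label{K2}\\
F'\dot\chi+\textstyle\sum_iF''[\dot\lambda_i,x^0_i]&=0.\label{K3}
\end{align}

\section{Structure of the obstruction space}\label{secO}

Let $\K\subset\ker\D$ consist of the elements orthogonal to all derivatives of $\E$ with respect to $P$ and $Q$ at $(y^0;P^0,Q^0)$.

\begin{prop}\label{PropK}
Each element of $\K$ has the form $(h,0,uf^0)$, where $(u,h)$ is a symmetry of $(\omega_0,dV)$, $h\in\B$, and $u$ is a vector field on $\M$.
\end{prop}

We need two lemmas.

\begin{lem}\label{LemDer}
Each derivation $Y$ of $\B_0$ is the restriction of an even vector field.
\end{lem}

{\bf Proof.} By a partition of unity, the claim is local. We may complexify, and take the real part at the end. Choose smooth coordinates, with odd ones $\theta_a$. After subtracting a vector field, $Y$ annihilates the functions of the even coordinates.

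Put $Y_{ab}=Y(\theta_a\theta_b)$. Applying $Y$ to $(\theta_a\theta_b)(\theta_a\theta_c)=0$, we get
$$\theta_cY_{ab}+\theta_bY_{ac}\equiv0\pmod{\theta_a}.$$
By the exactness of the Koszul complex, there are odd functions $u_a$ with $Y_{ab}\equiv u_a\theta_b\pmod{\theta_a}$ for all $b$. Subtract $\sum u_a\p_{\theta_a}$ from $Y$. Then $Y_{ab}$ is divisible by both $\theta_a$ and $\theta_b$, so
$$Y_{ab}=\sum_{I\not\ni a,b}c^I_{ab}\,\theta_I\theta_a\theta_b,\qquad c^I_{ab}=c^I_{ba}.$$
Applying $Y$ to $\theta_a\theta_b\theta_c\theta_d$ in two ways gives $c^I_{ab}+c^I_{cd}=c^I_{ac}+c^I_{bd}$ for distinct indices outside $I$. Hence $c^I_{ab}=c^I_a+c^I_b$ for suitable $c^I_a$, and $Y=\sum c^I_a\theta_I\theta_a\p_{\theta_a}$. $\Box$

\begin{lem}\label{LemVan}
If $(\dot\phi,\dot x)$ satisfies \eqref{K1} and \eqref{K2}, and $\dot\phi_0,\dot x_0\in\n^{2m-5}$, then $\dot\phi=0$ and $\dot x=0$.
\end{lem}

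{\bf Proof.} Filter $\B$ by the total degree in the odd coordinates of $\Z$. The operator $F'$ lowers this degree by at most two. On the associated graded space it induces the contraction $\Lambda$ with the odd block of the inverse metric.

Suppose that $(\dot\phi,\dot x)\neq0$. Let $p$ be the lowest degree that occurs in it, and let $a$ be the part of degree $p$ of $\dot\phi$. By \eqref{K1}, $\Lambda a=0$. If $p<2m-5$, then $a_0=0$, and \eqref{low} gives $a=0$. If $p\geq2m-5$, then $p>m+5$. In these degrees $\Lambda$ is injective by the linear Lefschetz theorem, so again $a=0$. Now \eqref{K2} shows that $\Lambda$ annihilates the part of degree $p$ of $\dot x$, which vanishes for the same reasons. This is a contradiction. $\Box$

\medskip

{\bf Proof of Proposition \ref{PropK}.} Let $(\dot\phi,\dot\chi,\dot x,\dot\lambda)\in\K$, and let $U$ denote an arbitrary smooth function of $x$.

{\it Step 1.} The variations $\dot Q=s^j\lambda_iU(x)$ show that $\dot\lambda=0$. The variations $\dot P=U(x)$ show that $\dot\chi_0=0$. By \eqref{K3} and \eqref{low}, $\dot\chi=0$.

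{\it Step 2.} The variations $\dot Q=s^{5-j}U(x)$ give
\begin{equation}\label{tan}
\int_\M dU(x^0)\dot x_j\;dV=0.
\end{equation}
If $U(x^0)=0$, we may replace $U$ by its product with any other function, and we get $dU(x^0)\dot x_j=0$. Hence $U(x^0)\mapsto dU(x^0)\dot x_j$ is a well defined derivation of $\B_0$. By Lemma \ref{LemDer}, $\dot x_j=u_jx^0$ for some even vector fields $u_j$ on $\M$. By \eqref{tan}, $\L_{u_0}dV=0$.

{\it Step 3.} Let $g$ be the metric of $\M$. Let $\dot g$ and $\dot\Delta_\M$ be the variations of $g$ and of its Laplacian defined by $\ddb\dot\phi_0$. At $s=0$ we have $F(0)=1$, and $F'\dot\phi=0$ by \eqref{K1}. So \eqref{low} and \eqref{K2} at $s=0$ show that the operator
$$T=\dot\Delta_\M+[\Delta_\M,u_0]\pm5\psi_1^{-1}u_1$$
annihilates the components of $x^0$. It therefore annihilates $1$, $a_i$ and $a_ia_j$. Consequently, its principal symbol vanishes on the differentials of even functions. Up to a constant factor, this symbol is the tensor
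$$\kappa=\L_{u_0}g-\dot g$$
with raised indices.

Modulo the module spanned by the differentials of even functions, $\theta_c\theta_a\,d\theta_b$ is skew-symmetric in $c,a$ and symmetric in $a,b$. So it belongs to this module. It follows that $\n^4\kappa=0$. Since there are $2m$ real odd coordinates, the components of $\kappa$ lie in $\n^{2m-3}$.

{\it Step 4.} Put $J'=\L_{u_0}J$. Both variations $(\dot g,0)$ and $(\L_{u_0}g,J')$ of $(g,J)$ preserve the equation $\nabla J=0$ to the first order. Subtracting, we see that $\nabla J'$ is a linear expression in $\nabla\kappa$. Thus $\nabla J'\in\n^{2m-4}$.

Differentiating once more, we find that $J'(o)$ commutes with the curvature endomorphisms at $o$. It anticommutes with $J$, so $J'(o)=0$ by \eqref{gen}. The restriction of $J'$ to $M$ is parallel, hence $J'\in\n$. If $J'\in\n^j$ with $1\leq j\leq2m-4$, then the derivatives of $J'$ along the odd coordinates lie in $\n^j$, and so $J'\in\n^{j+1}$. We conclude that $J'\in\n^{2m-4}$.

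{\it Step 5.} A pluriharmonic function in $\n^{m+1}$ is zero. We use this three times.

In holomorphic coordinates the components of $J'$ are multiples of $\p_{\bar B}u_0^A$. Expand $u_0^A$ in the odd coordinates. By Step 4, the terms of degree less than $2m-4$ are holomorphic. So locally $u_0\equiv u$ modulo $\n^{2m-4}$, where $u$ is the real part of a holomorphic field. Such $u$ is unique, and hence it is defined globally.

The divergence of $u$ with respect to $dV$ is pluriharmonic and lies in $\n^{2m-5}$, so it is zero.

Finally, the form $\L_u\omega-\ddb\dot\phi_0$ has components in $\n^{2m-5}$ by Step 3. The terms of degree less than $2m-5$ of its local potential are pluriharmonic and may be dropped. What remains is unique, so it is a global function $\phi'\in\n^{2m-5}$.

Thus $(u,h)$ is a symmetry of $(\omega_0,dV)$, where $h=\dot\phi_0+\phi'+u\psi$ and $\psi$ is the function defining $\omega_0$. Apply $u$ to the equations $F(0)=1+\tau P^0(x^0)$ and $F'(0)x^0=S(x^0,s)$. By \eqref{nat} and its derivative, $(h,ux^0)$ satisfies \eqref{K1} and \eqref{K2}. By Lemma \ref{LemVan}, it coincides with $(\dot\phi,\dot x)$. $\Box$

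\section{Proof of Theorem \ref{Th1}}

We will solve the equation
\begin{equation}\label{main}
\R:=F(\phi+\eps\xi)-G_w(\xi)=0,\qquad\phi\in\B,\quad\xi\in\B\otimes\A,
\end{equation}
for a suitable $N$, a small $\eps>0$, and a balanced weight $w(s,t)$. This suffices. Indeed, by Lemma \ref{LemRed}, the potential $K=K_\Z+\phi+\eps K_\xi$ then satisfies
$$L^{Nd-1}\vol K={\rm const}\cdot w\,dV|d\eta|^2.$$
By \eqref{leg}, $\sum\eta_{ja}\p K/\p\eta_{ja}=\eps(1-L)$. So Proposition \ref{PropW} applies.

\subsection*{A uniform estimate}

For $a\in\B$ let $a^-$ be its part of degree at most $3$ in $s$. Put
$$\|a\|_{r,\eps}=\|a\|_r+\eps^{-1/2}\|a^-\|_r,\qquad|||a|||=\|a\|_{r,\eps}+\eps\|a\|_{r+2,\eps}.$$

\begin{lem}\label{LemRes}
There is a neighbourhood of $0$ in $H^{r+2}$, independent of $N$, with the following property. For $\phi$ in it and for small $\eps$, the operator $A-\eps F'(\phi)$ is invertible on $\A_1$-valued functions, and
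$$|||z|||\leq C\|(A-\eps F'(\phi))z\|_{r,\eps},$$
where $C$ does not depend on $\phi$ and $\eps$.
\end{lem}

{\bf Proof.} By Lemma \ref{LemFib}(c), we may bring $A$ to a triangular form with positive diagonal. After rescaling $\eps$, it is enough to treat the operator $1-\eps F'(\phi)$ on $\B$, which does not involve $N$.

Write $F'(0)=T_0+T_1+T_2$. Here $T_0$ is a non-positive connection Laplacian preserving the degrees. The operator $T_1$ has the second order and raises the total odd degree. The operator $T_2$ has order at most one. Only terms with two odd derivatives can lower the degree in $s$, and they have order zero as operators over $M$.

All norms below are taken from $|||\cdot|||$ to $\|\cdot\|_{r,\eps}$ or back. By the spectral theorem, $(1-\eps T_0)^{-1}$ is uniformly bounded. The operator $\eps T_1(1-\eps T_0)^{-1}$ is uniformly bounded and nilpotent. The operator $\eps T_2$ has norm $O(\eps^{1/2})$, by interpolation and by the remark on the degree in $s$. Finally, $\eps(F'(\phi)-F'(0))$ has norm at most $C\|\phi\|_{r+2}$. The Neumann series completes the proof. $\Box$

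\subsection*{Choice of the potentials}

By {\it an exponential polynomial} we mean a real-valued finite sum $\sum c_\alpha e^{\alpha\cdot b}$ with all $\alpha_j$ positive integers. Since $e^\Sigma=1$ on $V$, the restrictions of these functions to $V$ form an algebra containing the real and imaginary parts of all $e^{f_j}$. So they are dense in every $C^l$ on the set $\{|f_j|\leq1\}$. We choose the constant in the definition of $x^0$ so that $f^0$ takes values in the interior of this set.

The operator $\D:H^{r+2}\to H^r$ is Fredholm, and its image is $(\ker\D)^\perp$. By the definition of $\K$ and by density, there is a finite-dimensional space ${\cal P}$ of exponential polynomial variations of $(P,Q)$ which, together with this image, spans $\K^\perp$. Let ${\cal S}$ be a complement of $\K^\perp$ consisting of smooth elements. The map
$$\Xi(y,\varpi,\sigma)=\E\big(y;(P^0,Q^0)+\varpi\big)-\sigma,\qquad\varpi\in{\cal P},\quad\sigma\in{\cal S},$$
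vanishes at $(y^0,0,0)$ and is a submersion there.

Choose a basis of $\K$, and represent its elements by symmetries $(u,h)$ as in Proposition \ref{PropK}. Choose a small ball ${\cal U}$ around $(y^0,0,0)$ on which Lemma \ref{LemRes} holds and on which
\begin{equation}\label{dual}
\text{the elements $(h+u\phi,u\chi,uf)$ define a basis of ${\cal S}^*$.}
\end{equation}
This is possible, since at $y^0$ these elements form the chosen basis of $\K$.

By the contraction principle, if ${\cal U}$ is small enough, any map sufficiently close to $\Xi$ in $C^1({\cal U})$ has a zero in ${\cal U}$. We replace $(P^0,Q^0)$ by exponential polynomials so close to them that the new map $\Xi$ still has this property. Below, $(P,Q)$ denotes this approximation plus $\varpi$. Let $N_0$ bound all $\alpha_j$ that occur in $P$ and $Q$, and put $N=2N_0+2$.

\subsection*{Choice of the weight}

For $0<\alpha_j<N$ the number $\gamma_\alpha=[t^{\bN-\alpha}K_0]$ is non-zero. Define a linear map by $(e^{\alpha\cdot b})^\flat=\gamma_\alpha^{-1}t^{\bN-\alpha}$. By Lemma \ref{LemFib}(d), $W_{E^\flat}(b\cdot\mu)=E(b)$ for any $E$ with such exponents. Put
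$$p=\big((e^\Sigma-1)P\big)^\flat,\qquad q=Q(\cdot,0)^\flat,\qquad R(b)=-\nu\big(\pi G_p(b\cdot\mu)\,A^{-1}\pi G_q(b\cdot\mu)\big).$$
By Lemma \ref{LemFib}(d), $R$ is an exponential polynomial with $\alpha_j\leq2N_0+1$. So we may define
$$w=1+\tau p+\eps(Q-\tau R)^\flat.$$
This weight is balanced, and $[w]=0$.

We have $G_1(b\cdot\mu)=e^{N\Sigma}$ and $dG_1(b\cdot\mu)=e^{N\Sigma}A$. By the implicit function theorem, the equation $\pi G_w(b\cdot\mu+\zeta_*)=0$ has a solution $\zeta_*\in\A_1$. It is smooth in $b,s,\eps,\varpi$, and it has the form
$$\zeta_*=\tau\zeta_1(b)+O(\eps).$$
By Lemma \ref{LemFib}(a), $\zeta_*$ is a critical point of $W_w(b\cdot\mu+\cdot)$ on $\A_1$. Let $\widehat W(b)$ be the critical value. Expanding it to the second order in $w-1$ and using $\tau^2=0$, we get
\begin{equation}\label{red}
\widehat W=\frac{e^{N\Sigma}}N+\tau(e^\Sigma-1)P+\eps Q+\eps\tau(e^{-N\Sigma}-1)R+O(\eps^2).
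\end{equation}

We look for a solution of \eqref{main} in the form
$$\xi=b\cdot\mu+\zeta,\qquad b\cdot\mu=f\cdot\mu+\eps\chi\mu_*,\qquad\zeta=\zeta_*+\eps z,\qquad z\in\B\otimes\A_1.$$
Thus $\Sigma=\eps\chi$. From now on $O(\eps^a)$ denotes a map of $(y,\varpi,z)$ that is bounded in $H^r$, together with its first derivative, by $C\eps^a$. Here $(y,\varpi)$ ranges over ${\cal U}$ and $|||z|||$ is bounded. The constants may depend on $N$, which is now fixed. Note that $\xi$ is bounded in $H^{r+2}$, so
\begin{equation}\label{tay}
F(\phi+\eps\xi)=F(\phi)+\eps F'(\phi)\xi+\tfrac12\eps^2F''(\phi)[\xi,\xi]+O(\eps^3).
\end{equation}

\subsection*{The component in $\A_1$}

By the definition of $\zeta_*$, we have
$$\eps^{-1}\pi G_w(\xi)=Az+\tau A_1(f)z+O(\eps)$$
for some smooth matrix function $A_1$. Hence, by \eqref{tay}, the equation $\pi\R=0$ reads
$$(A-\eps F'(\phi))z=F'(\phi)(\tau\zeta_1(f))-\tau A_1(f)z+O(\eps).$$
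Measure the right hand side in the norm $\|\cdot\|_{r,\eps}$. The first term is bounded by \eqref{nil}. The second one depends only on $z_0$, so it is at most $C\eps^{1/2}|||z|||$. The third one is at most $C\eps^{1/2}$.

By Lemma \ref{LemRes} and the contraction principle, for small $\eps$ there is a solution $z=z(y,\varpi)$. It is bounded in the norm $|||\cdot|||$, together with its first derivative. In particular, $\tau z=O(\eps^{1/2})$. Also, $\zeta$ differs from an element of $s^4\B\otimes\A_1$ by a term of order $\eps^{1/2}$ in $H^{r+2}$.

\subsection*{The component in $\A_0$}

Substitute this $z$, and define $\E_\eps(y,\varpi)$ by
$$\E_\eps^\phi=\eps^{-2}\nu(\R),\qquad\E_\eps^\chi=\nu(\mu_*\R),\qquad(\dot f,\E^f_\eps)=\eps^{-1}\nu\big((\dot f\cdot\mu)\R\big)\quad(\dot f\in V).$$
Since $\R$ takes values in $\A_0$, equation \eqref{main} is equivalent to $\E_\eps=0$. We claim that
\begin{equation}\label{conv}
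\E_\eps=\E(y;P,Q)+O(\eps^{1/2}).
\end{equation}
We use \eqref{tay} and Lemma \ref{LemFib}(a),(b) for each component.

First, $\nu(G_w(\xi))=[w]=0$ and $\nu(\xi)=\eps\chi$. Therefore
$$\E^\phi_\eps=F'(\phi)\chi+\tfrac12\textstyle\sum_jF''(\phi)[f_j,f_j]+\tfrac12\nu\big(F''(\phi)[\zeta,\zeta]\big)+O(\eps).$$
The term with $\zeta$ is $O(\eps^{1/2})$ by \eqref{nil}.

Next, $\nu(\mu_*G_w(\xi))$ differs by $O(\eps)$ from the derivative of $\widehat W$ with respect to $\Sigma$. By \eqref{red}, this derivative is $1+\tau P(f)+O(\eps)$. So $\E^\chi_\eps=\E^\chi+O(\eps)$.

Finally,
$$\eps^{-1}\nu\big((\dot f\cdot\mu)F(\phi+\eps\xi)\big)=(\dot f,F'(\phi)f)+O(\eps).$$
By Lemma \ref{LemFib}(d), the derivative of $W_1$ in the direction $\dot f\cdot\mu$ vanishes identically. Hence only $w-1$ contributes to $\nu((\dot f\cdot\mu)G_w(\xi))$. Omitting $\eps z$ from $\xi$ changes this quantity by $\eps$ times the sum of a bounded linear function of $\tau z$ and a term $O(\eps)$. Using \eqref{red}, we get
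\begin{align*}
\eps^{-1}\nu\big((\dot f\cdot\mu)G_w(\xi)\big)&=\eps^{-1}d\widehat W(b)\dot f+O(\eps^{1/2})\\
&=\big(\dot f,\tau\chi\nabla P+\nabla Q\big)+O(\eps^{1/2}).
\end{align*}
This proves \eqref{conv}.

Consequently, for small $\eps$ there is $(y,\varpi,\sigma)\in{\cal U}$ with $\E_\eps(y,\varpi)=\sigma$.

\subsection*{Vanishing of the obstruction}

Let $(u,h)$ be one of the chosen symmetries, and consider
$$I=\int\nu\big((h+u\phi+\eps u\xi)\R\big)\,dV.$$
The term $F(\phi+\eps\xi)$ of $\R$ contributes zero, by \eqref{fut} and because $\nu(1)=0$. For the other term, Lemma \ref{LemFib}(a) and the equality $us=0$ give
$$\nu\big((h+u\phi+\eps u\xi)G_w(\xi)\big)=\eps\,u\big(W_w(\xi)\big).$$
The integral of this is zero, since $\L_udV=0$. Thus $I=0$.

On the other hand, $\R$ takes values in $\A_0$ and $u\zeta$ takes values in $\A_1$. Therefore
$$I=\eps^2\big\langle(h+u\phi,u\chi,uf),\sigma\big\rangle.$$
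By \eqref{dual}, $\sigma=0$, and \eqref{main} holds.

Adding an element of $\B$ to $\xi$ does not change $G_w(\xi)$. So \eqref{main} is an elliptic system for $\phi+\eps\xi$, and its solution is smooth. The potential $K$ depends only on $\phi+\eps\xi$. This function is as small in $H^{r+2}$ as we wish, since ${\cal U}$ and $\eps$ may be taken arbitrarily small. This gives the last claim of Theorem \ref{Th1} and completes its proof. $\Box$

\section{Proof of Theorem \ref{Th2}}

Let $\M$ be compact and connected, with a holomorphic generator $\Omega_0$ of the Berezinian sheaf. Suppose that $\omega$ is Ricci-flat. Then $\vol\omega=\pm e^\varphi\Omega_0\bar\Omega_0$ with $\varphi$ pluriharmonic. Locally $\varphi=a+\bar a$, where $a$ is even, holomorphic, and unique up to an imaginary constant. By the maximum principle $\varphi$ is constant on $M$, so we may normalize $a$ to be real on $M$. Then $a$ is defined globally. Hence
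\begin{equation}\label{glob}
\vol\omega=\pm\Omega\bar\Omega
\end{equation}
for a global holomorphic generator $\Omega$.

{\it Case $m\leq n$.} Let $\M=\Pi E$, where $E=\bigoplus_{i=1}^m{\cal O}(a_i)$ over $\Co P^n$, with $a_i\geq1$ and $\sum a_i=n+1$. This supermanifold is K\"ahlerian, its Berezinian sheaf is trivial, and its holomorphic functions are constant. So $\Omega$ does not depend on the linear odd coordinates, and $\int\Omega\bar\Omega=0$.

We compute the total volume of any K\"ahler metric $\omega$ as in \cite[Appendix A]{SW}. Let $h$ be the Hermitian form induced on $E$. The forms $\omega$ and $\omega|_M+\ddb h(\theta,\bar\theta)$ are cohomologous and have the same values at the points of $M$. By Moser's argument they have the same total volume. The volume density of the second form is $\det(g+\theta R_h\bar\theta)/\det h$, where $R_h$ is the curvature of $h$. Its Berezin integral is a non-zero multiple of
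$$\int_M[\omega]^{n-m}c_m(E)\neq0.$$
This contradicts \eqref{glob}.

{\it Case of even $m$.} Put $\Theta=\theta_1\cdots\theta_m$. Let $\M$ be the product of a flat complex torus of dimension $n-1$ with the quotient of $\Co^{1|m}$ by the maps
$$z\mapsto z+1,\qquad z\mapsto z+i+\Theta.$$
The quotient has the K\"ahler potential $({\rm Im}\,z)^2/(1+{\rm Im}\,\Theta)+\sum\theta_j\bar\theta_j$. The Berezinian sheaf of $\M$ is generated by the coordinate section $\Omega_0$. The holomorphic functions on $\M$ depend only on $\theta$, so $\Omega=f(\theta)\Omega_0$ with $f(0)\neq0$.

Consider the holomorphic function $g=(1-\Theta/2i)/f$. In the real coordinates given by $z=x+(i+\Theta)y$, the density $\Omega_0\bar\Omega_0$ acquires the factor $1+{\rm Im}\,\Theta$. Hence $\int g\,\Omega\bar\Omega$ is a non-zero multiple of the coefficient of $\Theta\bar\Theta$ in
$$\bar f\,\Big(1-\frac{\bar\Theta}{2i}-\frac{\Theta\bar\Theta}4\Big).$$
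This coefficient is $-\overline{f(0)}/4\neq0$.

On the other hand, $\int g\vol\omega=0$ for every K\"ahler metric, by the localization argument of \cite{SZ}. Namely, let $X$ be the Hamiltonian vector field of $\theta_1$. It preserves $\vol\omega$. Holomorphic functions Poisson commute, so $X^2=0$ and $Xg=0$. At each point of $M$ some $X\bar\theta_j$ is non-zero. Therefore, for $p=\sum\overline{X\bar\theta_j}\;\bar\theta_j$, the function $Xp$ is invertible. Then $g=X(gp/Xp)$, and the integral vanishes. This again contradicts \eqref{glob}. $\Box$

\end{document}
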